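# Convergence of Self-Similar Factor Approximants for Anharmonic Oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** The convergence of self-similar factor approximants for the anharmonic oscillator has so far been supported only by numerical evidence. We settle the question for the ground state of every oscillator with anharmonicity $gz^{2m}$. The main step is a proof that the logarithmic derivative of the energy is a Stieltjes function of the coupling. It follows that the approximants exist in all orders, form increasing lower bounds, and are more accurate than the diagonal Padé approximants. They converge to the energy, together with their strong-coupling exponents and amplitudes, if and only if the oscillator is quartic or sextic. With $k$ factors, the error of the exponent is asymptotic to an explicit multiple of $k^{-2/3}$ in the quartic case, and is of order $1/\ln k$ in the sextic case. We also find the error of the amplitude and the exact order of the uniform error of the crossover approximants.

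*Keywords*: Divergent series; Factor approximants; Anharmonic oscillator; Stieltjes functions; Strong-coupling limit

## 1. Introduction

Perturbation theory usually delivers a quantity as a divergent series $1+\sum a_nx^n$, whereas one wants its values at finite $x$ and its power law $f(x)\simeq Bx^\beta$ at infinity. Yukalov, Gluzman, and Sornette [1,2] proposed to obtain both from the *self-similar factor approximants*

$$f_k^*(x)=\prod_{i=1}^k(1+A_ix)^{n_i}, \tag{1}$$

whose parameters are fixed by matching $a_1,\dots,a_{2k}$. The predicted exponent and amplitude are

$$\beta_k=\sum_i n_i,\qquad B_k=\prod_iA_i^{n_i}. \tag{2}$$

When $\beta$ and $B$ are known, they can be imposed as *crossover conditions*.

The standard tests of the method are the zero-dimensional $\varphi^4$ integral and the ground-state energy $E(g)$ of

$$H=-\frac12\frac{d^2}{dz^2}+\frac12z^2+gz^{2m} \tag{3}$$

with $m=2$. Numerical convergence for both was reported in [1] and followed up to $k=8$ in [3]. Recent applications still rely on this kind of evidence [4]. To our knowledge, for the oscillator (3) even the existence of the approximants in all orders has not been proved.

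Several related facts are known. Factor approximants give the same exponents as Padé approximants to $f'/f$ [5], and the latter are well understood when $f'/f$ is a Stieltjes function [6]. This is the setting of generalized gamma convolutions [7], where convergent products of the form (1) have been constructed in this way [8]. For the quartic oscillator, Loeffel, Martin, Simon, and Wightman showed that $[E(g)-E(0)]/g$ is a Stieltjes function, which makes the ordinary Padé approximants converge [9,10]. Graffi and Grecchi showed that these fail for $m\ge4$ [11]. However, the Stieltjes property of $(f-1)/x$ does not imply that of $f'/f$, as the example $f=(1+2x)/(1+x)$ shows.

In the present paper, we prove the missing property of $E'/E$ for all integers $m\ge2$ and derive its consequences. Section 2 gives error estimates for a general class of functions. In Section 3, which is the core of the paper, we show that the ground-state energy belongs to this class. Section 4 contains the convergence theorem for the oscillators, and Section 5 discusses its scope.

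Throughout, $c$ and $C$ are positive constants that may change from line to line. The sign $\simeq$ means that the ratio tends to one, and $\asymp$ that it stays between two positive constants. The cut plane is $\mathbb C\setminus(-\infty,0]$.

## 2. Method of factor approximants with positive powers

Consider the continuous analogue of the product (1),

$$\ln f(x)=\int_0^\infty\ln(1+Ax)\,d\nu(A), \tag{4}$$

where $\nu$ is a finite positive measure on $(0,\infty)$. Let $s_j=\int A^jd\nu$, and let $\nu'$ be the density of the absolutely continuous part of $\nu$. We call $f$ *admissible* if all $s_j$ are finite and $\nu$ is absolutely continuous near zero, with

$$\nu'(A)\simeq c_0\,\omega A^{\omega-1}\quad(A\to0),\qquad c_0>0,\quad 0<\omega<1. \tag{5}$$

Then $f(x)\simeq Bx^\beta$ at infinity, with $\beta=s_0$ and $\ln B=\int\ln A\,d\nu$.

The remainder of $\ln(1+y)$ after $j-1$ Taylor terms is $(-1)^{j-1}y^j\int_0^1t^{j-1}(1+yt)^{-1}dt$. By monotone convergence, a function (4) has an asymptotic power series exactly when all $s_j$ are finite, and the coefficient of $x^j$ in $\ln f$ is $(-1)^{j-1}s_j/j$. The matching conditions are therefore

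$$\sum_{i=1}^kn_iA_i^j=s_j\qquad(j=1,\dots,2k). \tag{6}$$

### 2.1 Existence and monotonicity

The first theorem is the classical theory of Gaussian quadrature [6,12], in the form needed below. Its use for products of this type follows [8].

**Theorem 1.** *Let $f$ be admissible. Equations (6) have a unique complex solution up to ordering, and all $A_i$ and $n_i$ are positive. The error of the exponent is*

$$\lambda_k\equiv\beta-\beta_k=\min\Big\{\int Q^2d\nu:\ Q\in\mathbb R[A],\ \deg Q\le k,\ Q(0)=1\Big\}. \tag{7}$$

*With $S_k=\sum_i1/A_i$, one has for $x>0$*

$$f_k^*(x)<f_{k+1}^*(x)<f(x)<f_k^*(x)\,(1+x/S_k)^{\lambda_k}. \tag{8}$$

*If $\beta\le1$, the diagonal Padé approximant satisfies $P_{[k/k]}(x)<f_k^*(x)$.*

*If $\lambda_k\to0$, which is the case when $\sum s_j^{-1/(2j)}=\infty$, then $f_k^*\to f$ locally uniformly in the cut plane. Otherwise $\lim f_k^*(x)<f(x)$ for every $x>0$.*

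*Proof.* The $k$-point Gauss rule for the measure $A\,d\nu$ has positive nodes $A_i$ and positive weights, which we write as $n_iA_i$. This solves (6). For any solution, $\sum n_iA_i/(1+A_ix)$ is the $[k-1/k]$ Padé approximant of $f'/f$, which gives uniqueness.

Put $\nu_k=\sum n_i\delta_{A_i}$ and $\Pi_k(A)=\prod(1-A/A_i)$. If $\deg Q\le k$ and $Q(0)=1$, then (6) gives $\int Q^2d\nu=\lambda_k+\int Q^2d\nu_k$. This proves (7), the minimum being attained at $\Pi_k$.

If instead $Q(-1/x)=1$, then $(1-Q^2)/(1+Ax)$ is a polynomial in $A$ of degree below $2k$. Hence

$$h_k(x)\equiv x\frac{d}{dx}\ln\frac{f}{f_k^*}=\int\frac{Ax\,Q(A)^2}{1+Ax}\,d(\nu-\nu_k). \tag{9}$$

Taking $Q=\Pi_k/\Pi_k(-1/x)$ and using $\Pi_k(-1/x)\ge1+S_k/x$, we get

$$0<h_k(x)<\frac{\lambda_kx}{x+S_k}. \tag{10}$$

Integration gives the last two inequalities in (8). The first follows on replacing $\nu$ by $\nu_{k+1}$ in (9).

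If $\beta\le1$, then $0<\arg f_k^*<\pi$ in the upper half-plane. So $(f_k^*-1)/x$ is a nonrational Stieltjes function, and it exceeds its $[k-1/k]$ Padé approximant for $x>0$ [6]. That approximant depends only on $a_1,\dots,a_{2k}$ and equals $(P_{[k/k]}-1)/x$.

The functions $\ln f_k^*$ are locally bounded in the cut plane, because $\sum n_iA_i=s_1$. By (8) and Vitali's theorem they converge there. The smallest node is at most $s_2/s_1$, so $S_k\ge s_1/s_2$. Thus (8) identifies the limit when $\lambda_k\to0$. Otherwise, $\lim\ln(f/f_k^*)$ is analytic, nonnegative, nondecreasing, and unbounded on $(0,\infty)$, and so is strictly positive there.

Finally, $\nu_k+\lambda_k\delta_0$ has the moments $s_0,\dots,s_{2k}$. Under the stated Carleman condition, the moment problem on $[0,\infty)$ is determinate [12], so these measures converge weakly to $\nu$. Then $\lim\lambda_k\le\nu(\{0\})=0$. ∎

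### 2.2 Amplitude and crossover conditions

Let $\tilde f_k$ denote a product of $k+1$ factors that matches $a_1,\dots,a_{2k}$ and has the exact exponent $\beta$ and amplitude $B$.

**Theorem 2.** *For admissible $f$,*

$$\ln\frac{B_k}{B}=\frac{\lambda_k}{\omega}\ln\frac1{\lambda_k}+O(\lambda_k). \tag{11}$$

*There is exactly one $\tilde f_k$ with positive parameters. It satisfies $f_k^*<\tilde f_k<f$ for $x>0$, and*

$$\sup_{x>0}\,\ln\frac{f(x)}{\tilde f_k(x)}\asymp\lambda_k. \tag{12}$$

*Proof. Amplitude.* By (5), $\nu((0,a))\le Ca^\omega$ for all $a>0$. Therefore

$$0<\lambda_k-h_k(x)=\int\frac{d(\nu-\nu_k)}{1+Ax}\le Cx^{-\omega}. \tag{13}$$

At $x=S_k$, inequalities (10) and (13) give $\lambda_k\le CS_k^{-\omega}$. Conversely, $\Pi_k\ge1/2$ on $(0,1/(2S_k))$, so $\lambda_k=\int\Pi_k^2d\nu\ge cS_k^{-\omega}$. Thus $\lambda_k\asymp S_k^{-\omega}$. Now

$$\ln\frac{B_k}B=\lambda_k\ln S_k-\int_0^{S_k}h_k\,\frac{dx}x+\int_{S_k}^\infty(\lambda_k-h_k)\,\frac{dx}x .$$

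Both integrals are $O(\lambda_k)$ by (10) and (13), which proves (11).

*Existence and uniqueness.* We need a positive measure $\tilde\nu$ with $k+1$ atoms that integrates $1,A,\dots,A^{2k}$ and $\ln A$ as $\nu$ does. The $(k+1)$-point Gauss rule for $\nu$ is the spectral measure, of mass $\beta$, of a positive definite Jacobi matrix. It overestimates $\int\ln A\,d\nu$, since the even derivatives of $\ln A$ are negative.

Lower the last diagonal entry of this matrix until the least eigenvalue reaches zero. The moments up to order $2k$ do not change, and the weights remain positive, also at the end point. So the integral of $\ln A$ moves continuously to $-\infty$ and passes through $\ln B$.

By Rolle's theorem, a nontrivial combination of our $2k+2$ functions has at most $2k+1$ positive zeros, counted with multiplicity. They thus form a Chebyshev system [13]. A signed measure with at most $2k+2$ atoms that annihilates them must vanish, which gives uniqueness.

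*Inequalities.* Replacing $\nu$ by $\tilde\nu$ in (9) gives $f_k^*<\tilde f_k$. Next, by the Chebyshev property there are a number $d$ and a polynomial $p$ of degree at most $2k$ such that

$$U(A)=\ln(1+Ax)-d\ln A-p(A)$$

has double zeros at the atoms of $\tilde\nu$. The polynomial $A(1+Ax)U'(A)$ has degree at most $2k+1$ and equals $-1$ at $A=-1/x$. Its zeros are the $k+1$ atoms and one point in each gap between them. The atoms are therefore minima of $U$, and $U\ge0$. Hence $\ln(f/\tilde f_k)=\int U\,d\nu>0$.

*Uniform error.* Put $\Phi(x)=\int\ln(1+1/(Ax))\,d\nu$, and define $\tilde\Phi$ in the same way from $\tilde\nu$. The crossover conditions give $\ln(f/\tilde f_k)=\Phi-\tilde\Phi$. By (5), $\Phi(x)\le Cx^{-\omega}$ for all $x>0$, and $\Phi(x)\ge cx^{-\omega}$ for $x\ge s_1/s_2$. So the error is at most $C\lambda_k$ for $x\ge S_k$. For $x\le S_k$ it is at most $\lambda_k\ln2$ by (8).

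For the lower bound, let $\tilde A$ be the smallest atom of $\tilde\nu$ and $\tilde n$ its mass. Inserting in (7) the polynomial that vanishes at the other $k$ atoms gives $\lambda_k\le\tilde n$. Also

$$\tilde n\ln2\le\tilde\Phi(1/\tilde A)<\Phi(1/\tilde A)\le C\tilde A^{\omega}.$$

Hence all atoms exceed $c/S_k$. Since $y\le C\ln(1+y)$ for $0\le y\le1/c$, it follows that $\tilde\Phi(MS_k)\le C\tilde\Phi(S_k)/M$ for $M\ge1$. The error at $x=MS_k$ is thus at least $(cM^{-\omega}-C/M)S_k^{-\omega}$. A large fixed $M$ gives (12). ∎

### 2.3 Rate for factorially divergent series

The minimum (7) is a Christoffel function. We evaluate it by comparison with Laguerre weights, using the familiar device of multiplying by a localizing polynomial (see, e.g., [14]).

**Theorem 3.** *Let $f$ be admissible and $b>0$. Suppose that $\int e^{b'A}d\nu<\infty$ for every $b'<b$, and that for every $b'>b$ there is $c>0$ with $\nu'(A)\ge c\,e^{-b'A}$ almost everywhere. Then, as $k\to\infty$ with $x>0$ fixed,*

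$$\lambda_k\simeq c_0\,\Gamma(1+\omega)^2\,(bk)^{-\omega},\qquad \ln\frac{f(x)}{f_k^*(x)}\le\exp\big\{-(4+o(1))\sqrt{bk/x}\big\}. \tag{14}$$

*Proof.* For the weight $A^{\omega-1}e^{-bA}$, the minimum in (7) is attained at $L_k^{(\omega)}(bA)/L_k^{(\omega)}(0)$ and equals [15]

$$\Lambda_k(b)=\Gamma(\omega)\,b^{-\omega}\Big/\binom{k+\omega}{k}\simeq\Gamma(\omega)\Gamma(1+\omega)(bk)^{-\omega}.$$

Fix a small $\rho>0$. Choose $a$ so that, on $(0,a)$, $\nu$ is absolutely continuous and the ratio of the two sides of (5) lies between $1-\rho$ and $(1+\rho)e^{-ba}$.

For the upper bound, insert in (7) the Laguerre minimizer $Q$ for some $b'<b$. By [15, Theorem 8.91.2], $Q^2e^{-b'A}=O(k^{-\omega-1/2})$ uniformly for $A\ge a$. Hence

$$\lambda_k\le(1+\rho)\,c_0\omega\Lambda_k(b')+O(k^{-\omega-1/2}).$$

For the lower bound, take $b<b'<b''$. The function $W=\nu'e^{b'A}/(c_0\omega A^{\omega-1})$ is at least $1-\rho$ on $(0,a)$ and has a positive lower bound elsewhere. Polynomials multiplied by a fixed decaying exponential are dense in $C_0[0,\infty)$. So there is a polynomial $p$, independent of $k$, with $p(0)^2\ge1-2\rho$ and $p^2e^{-(b''-b')A}\le W$. Then

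$$\lambda_k\ge c_0\omega\int(\Pi_kp)^2A^{\omega-1}e^{-b''A}dA\ge(1-2\rho)\,c_0\omega\Lambda_{k+\deg p}(b'').$$

Letting $k\to\infty$, and then $\rho\to0$ and $b',b''\to b$, proves the first relation.

For the second, use (9) at $t\le x$ with $Q=L_k(b'A)/L_k(-b'/t)$ and $b'<b$. Since $|L_k(y)|\le e^{y/2}$ for $y\ge0$, we get $h_k(t)\le Ct/L_k(-b'/x)^2$. It remains to integrate and apply Perron's formula $\ln L_k(-y)\simeq2\sqrt{ky}$ [15]. ∎

## 3. Ground-state energy at complex coupling

For the Hamiltonian (3), put $f(g)=2E(g)$, so that $f(0)=1$. We use two standard facts about positive $g$ [10,16]. First, the perturbation series is asymptotic, with $|a_n|\le C^n(n!)^{m-1}$. Second, scaling gives

$$E(g)=g^\beta\,\mathcal E(g^{-\omega}),\qquad\beta=\frac1{m+1},\quad\omega=\frac2{m+1}, \tag{15}$$

where $\mathcal E(y)=e_0+e_1y+\dots$ is analytic at zero and $e_0,e_1>0$.

**Theorem 4.** *For every $m\ge2$, the function $f=2E$ is admissible, with the exponents (15), with $c_0=e_1\sin(\pi\omega)/(\pi e_0)$, and with $s_j\le C^j(j!)^{m-1}$. The tail $T(A)=\nu((A,\infty))$ satisfies*

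$$A\nu'(A)\ge\tfrac12\,T(A)\,[\beta-T(A)]\quad\text{for almost all }A, \tag{16}$$

$$T(A)\ge\exp\big(-CA^{1/(m-1)}\big)\quad\text{for large }A. \tag{17}$$

To prove this, we must control the phase of the effective exponent $F(g)=gf'(g)/f(g)$. We shall write $F$ through integrals along the curve on which the complex eigenfunction is positive, and show that both polar coordinates are monotonic along this curve.

### 3.1 Eigenfunction on rays

Fix $|g|$ and write

$$g=|g|e^{i\theta}\quad(0\le\theta<\pi),\qquad\sigma=\frac{\theta}{2m+2}<\frac\pi6,\qquad z=re^{-i\alpha}.$$

Let $\Sigma$ be the sector $0\le\alpha\le\sigma$. The equation

$$\psi''=(V-f)\psi,\qquad V=z^2+2gz^{2m}, \tag{18}$$

has a solution $\Psi$, entire in $z$ and $f$ and holomorphic in $g$, with $-\Psi'/\Psi\simeq\sqrt{2g}\,z^m$ as $z\to\infty$ in $\Sigma$, locally uniformly in the parameters [17]. It decays faster than exponentially in $\Sigma$. The even eigenvalues are the zeros of $\Delta(g,f)=\Psi'(0)$, and for them we set $\psi=\Psi/\Psi(0)$.

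In Sections 3.1–3.4 we suppose that $f$ is an even eigenvalue depending continuously on $\theta\in[0,\theta_0]$, where $\theta_0<\pi$, and that it is the ground state at $\theta=0$. Section 3.5 shows that such a branch exists. Put $w=-z\psi'/\psi$. At $\theta=0$, the function $\psi$ is positive and decreasing for $z>0$, with $w>0$. From now on $\theta>0$, unless stated otherwise.

We begin with integration along rays, the method used in [9,10]. The function $\phi(r)=\psi(re^{-i\alpha})$ solves $\phi''=q\phi$ with $q=e^{-2i\alpha}(V-f)$, so $\int_0^\infty(|\phi'|^2+q|\phi|^2)\,dr=0$. At $\alpha=0$ this gives $\operatorname{Im}f>0$. At $\alpha=\sigma$ it shows that $fe^{-2i\sigma}$ is a positive combination of $1$ and $e^{-4i\sigma}$. Hence

$$0<\varepsilon<2\sigma,\qquad\varepsilon\equiv\arg f. \tag{19}$$

The function $J=-\operatorname{Im}(\bar\phi\phi')$ vanishes at $r=0$ and $r=\infty$. It satisfies $J'=-|\phi|^2\operatorname{Im}q$, where

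$$\operatorname{Im}q=|f|\sin(2\alpha-\varepsilon)-r^2\sin4\alpha+2|g|r^{2m}\sin[(2m+2)(\sigma-\alpha)].$$

In particular, $\operatorname{Im}q$ must change sign. Descartes' rule then leaves only the following successions of signs as $r$ runs over $(0,\infty)$.

| Ray | $\operatorname{Im}q$ | $J$ |
|---|---|---|
| $0\le\alpha\le\varepsilon/2$ | $-,+$ | $+$ |
| $\varepsilon/2<\alpha<\sigma$ | $+,-,+$ | $-,+$, with one zero |
| $\alpha=\sigma$ | $+,-$ | $-$ |

Thus $\psi$ has no zeros on the boundary of $\Sigma$. Consider the set of $\theta\in[0,\theta_0]$ for which $\psi$ has a zero in $\Sigma$. It is open by Hurwitz's theorem, and closed because the uniform asymptotics keeps the zeros bounded. It does not contain $\theta=0$, so it is empty.

We may therefore define $u=-\ln\psi$ in $\Sigma$, with $u(0)=0$. Then $r\partial_ru=w$ and $\operatorname{Im}w=rJ/|\phi|^2$. Uniformly for $z\in\Sigma$ and $\theta\in[0,\theta_0]$,

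$$u\simeq\frac{fz^2}2,\quad\frac wu\to2\quad(z\to0);\qquad u\simeq\frac{\sqrt{2g}\,z^{m+1}}{m+1},\quad\frac wu\to m+1\quad(z\to\infty). \tag{20}$$

### 3.2 Curve of steepest descent

By the table, $\operatorname{Im}u>0$ on the rays with $\alpha\le\varepsilon/2$, and $\operatorname{Im}u<0$ on the ray $\alpha=\sigma$. On each intermediate ray, $\operatorname{Im}u$ first decreases from zero and then increases, tending to $+\infty$ by (20). It has exactly one zero $r(\alpha)>0$, and there $\operatorname{Im}w>0$. Consequently

$$\mathcal C=\{z\in\Sigma\setminus\{0\}:\ \operatorname{Im}u=0\}$$

is an analytic curve $r=r(\alpha)$, $\varepsilon/2<\alpha<\sigma$, depending continuously on $\theta$.

At either end of this interval, $r(\alpha)$ has no finite positive limit point, since $\operatorname{Im}u\neq0$ on the limiting rays. Relations (20) then force $r\to0$ as $\alpha\to\varepsilon/2$, and $r\to\infty$ as $\alpha\to\sigma$. Along $\mathcal C$, the differential $du=w\,(d\ln r-i\,d\alpha)$ is real, so

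$$\frac{d\alpha}{du}=\frac{\sin\delta}{|w|},\qquad\frac{d\ln r}{du}=\frac{\cos\delta}{|w|},\qquad\delta\equiv\arg w\in(0,\pi). \tag{21}$$

Thus $u\in(0,\infty)$ parametrizes $\mathcal C$, and $\alpha$ increases strictly with $u$. By (20), $\delta\to0$ at both ends.

### 3.3 Distance from the origin

**Lemma.** *On $\mathcal C$ one has $\delta<\pi/3$. In particular, $r$ increases strictly with $u$.*

*Proof.* Let $y=du/dz=w/z$ and $\gamma=\arg y=\delta+\alpha$. Write $V'=2z(1+\xi)$, where $\xi=2mgz^{2m-2}$. On $\mathcal C$ we have $4\alpha<\arg\xi<\pi-2\alpha$. The argument of $1+\xi$ is at most $\frac12\arg\xi$ when $|\xi|\le1$, and at least $\frac12\arg\xi$ when $|\xi|\ge1$. So $\eta=\arg V'$ satisfies

$$-\alpha<\eta<\pi-3\alpha;\qquad\eta<\frac\pi2\ \text{ if }|\xi|\le1;\qquad\eta>\alpha\ \text{ if }|\xi|\ge1. \tag{22}$$

Put $\chi=3\gamma-\eta$ and $L=\ln y$, and denote $d/du$ by a dot. The Riccati equation $y'=y^2-(V-f)$ gives

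$$\dot L=1-\frac{V-f}{y^2},\qquad\ddot L=2\dot L(1-\dot L)-\frac{V'}{y^3}.$$

At a critical point of $\gamma$, the number $\dot L$ is real, and hence

$$\ddot\gamma=|V'/y^3|\,\sin\chi. \tag{23}$$

*First step: if $\chi<\pi$ on all of $\mathcal C$, then $\gamma<\pi/3$ and $\chi<\pi-\alpha$ on all of $\mathcal C$.*

If $\gamma\le\pi/6$ everywhere, then $\chi<\pi/2+\alpha<\pi-\alpha$. Otherwise, $\gamma$ attains a global maximum $\gamma_*>\pi/6$ at some $u_*$, because its limits at the ends are $\varepsilon/2$ and $\sigma$. There $\sin\chi_*\le0$ by (23), and $\chi_*<\pi$ forces $\chi_*\le0$. Thus

$$\pi/2<3\gamma_*\le\eta_*<\pi-3\alpha_*.$$

It follows that $\delta<\gamma<\pi/3$ everywhere, so $r$ increases by (21). It also follows from (22) that $|\xi_*|>1$.

For $u\le u_*$ we have $\alpha\le\alpha_*$, so $\chi<\pi-3\alpha_*+\alpha<\pi-\alpha$. For $u\ge u_*$ we have $|\xi|>1$, so $\eta>\alpha$, and again $\chi<\pi-\alpha$.

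*Second step: the hypothesis of the first step always holds.*

Let $\Theta$ be the set of $\theta\in(0,\theta_0]$ for which it holds. This set is closed in $(0,\theta_0]$, since the bound $\chi\le\pi-\alpha$ passes to the limit at fixed $\alpha$.

Suppose that $\theta_n\notin\Theta$ and $\theta_n\to\theta\in\Theta\cup\{0\}$. Choose points $z_n$ on the corresponding curves with $\chi(z_n)\ge\pi$. Since $\chi<3\delta+4\alpha<3\delta+2\pi/3$, we have $\delta(z_n)>\pi/9$. As $u(z_n)>0$, relations (20) keep $z_n$ away from $0$ and $\infty$. Let $z$ be a limit point.

If $\theta>0$, then $z\in\mathcal C$ and $\chi(z)\ge\pi$, contrary to $\theta\in\Theta$. If $\theta=0$, then $z>0$ and $w(z)>0$, contrary to $\delta(z_n)>\pi/9$. So $\Theta$ is open and contains all small $\theta$, whence $\Theta=(0,\theta_0]$. ∎

### 3.4 Phase of the effective exponent

Let $M_s=\int_0^\infty z^{s-1}\psi^2dz$ for integers $1\le s\le2m+1$. Moving the contour to $\mathcal C$ and integrating by parts gives

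$$M_s=\frac2s\,e^{-is\varepsilon/2}N_s,\qquad N_s=\int_0^\infty r^se^{-isv}e^{-2u}du .$$

Here $v=\alpha-\varepsilon/2$ lies in $(0,\tau)$, with $\tau=\sigma-\varepsilon/2$. Since $s\tau<\pi$, we have $N_s\ne0$ and $-s\tau<\arg N_s<0$. In particular, $M_1\neq0$.

For $s>1$, symmetrization as in Chebyshev's integral inequality yields

$$-\operatorname{Im}(N_s\bar N_1)=\iint_{u_1<u_2}r_1r_2\big[r_2^{s-1}\sin(sv_2-v_1)+r_1^{s-1}\sin(sv_1-v_2)\big]e^{-2u_1-2u_2}\,du_1du_2 .$$

We know that $v_1<v_2$ and, by the Lemma, $r_1<r_2$. The first sine is positive, so the bracket is at least

$$2r_1^{s-1}\,\sin\frac{(s-1)(v_1+v_2)}2\,\cos\frac{(s+1)(v_2-v_1)}2 .$$

This is positive, because $(s+1)\tau<\theta<\pi$. Therefore

$$-s\tau<\arg(N_s/N_1)<0. \tag{24}$$

Differentiating (18) with respect to the parameters and integrating the Wronskian gives, at an eigenvalue,

$$\partial_f\Delta=\Psi(0)M_1\ne0,\qquad\partial_g\Delta=-2\Psi(0)M_{2m+1}.$$

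So the eigenvalue is locally holomorphic in $g$, and $F=2gM_{2m+1}/(fM_1)$. Since $\theta-(m+1)\varepsilon=(2m+2)\tau$, inequality (24) with $s=2m+1$ gives

$$0<\tau<\arg F<\theta-(m+1)\varepsilon. \tag{25}$$

We also need a lower bound on $\operatorname{Im}F$. The virial identity $fM_1=2M_3+2(m+1)gM_{2m+1}$ gives $1-(m+1)F=2M_3/(fM_1)$. By (24) with $s=3$, the argument of this number lies between $-4\sigma>-\pi$ and $-2\varepsilon$.

The triangle with vertices $0$, $1$, and $(m+1)F$ thus has base angles $\varphi_1>\tau$ and $\varphi_2>2\varepsilon$. Its height is $(\cot\varphi_1+\cot\varphi_2)^{-1}$. Using $\cot\varphi<1/\varphi$ and $2\varepsilon+\tau<4\sigma$, we obtain

$$\operatorname{Im}F>\frac{2\varepsilon\tau}{4\sigma(m+1)}=\frac{\varepsilon(\beta\theta-\varepsilon)}{2\theta}. \tag{26}$$

### 3.5 Continuation to the cut plane

As $\partial_f\Delta\ne0$ at $\theta=0$ and along every branch considered above, the ground state continues uniquely to a maximal interval $0\le\theta<\theta_1$. Suppose that $\theta_1<\pi$. By (25),

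$$\partial_\theta\ln|f|=-\operatorname{Im}F<0, \tag{27}$$

so $f$ stays bounded. Its limit points as $\theta\to\theta_1$ form a connected set of zeros of the entire function $\Delta(g,\cdot)$. This function is not identically zero, by (19). Hence $f$ has a limit. The preceding results then apply with $\theta_0=\theta_1$ and continue the branch beyond $\theta_1$, a contradiction.

Continuation along all the arcs $|g|=\mathrm{const}$, followed by reflection, makes $f$ holomorphic and zero-free in the cut plane. The function $f'/f$ is positive for $g>0$, and by (25) it has negative imaginary part in the upper half-plane. These properties characterize Stieltjes functions [18]:

$$\frac{f'(g)}{f(g)}=d_0+\int_{[0,\infty)}\frac{d\mu(t)}{g+t},\qquad d_0\ge0,\quad\mu\ge0 .$$

By (15), $F\to\beta$ as $g\to\infty$, so $d_0=0$ and $\mu$ has mass $\beta$. There is no atom at zero, since $f(0+)=1$. Integrating and putting $A=1/t$ gives the representation (4).

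The moments are finite, because $f$ has an asymptotic series. The coefficient of $g^j$ in $\ln f$ is a combination, with multipliers of modulus at most one, of $2^{j-1}$ products $a_{j_1}\cdots a_{j_l}$ with $j_1+\dots+j_l=j$. This gives $s_j\le C^j(j!)^{m-1}$.

Now let $\theta\to\pi$ with $|g|=1/A$. By (4), $\varepsilon\to\pi T(A)$ unless $A$ is an atom. By Fatou's theorem, $\operatorname{Im}F\to\pi A\nu'(A)$ almost everywhere. So (26) becomes (16). For small $A$, relation (15) gives

$$\beta-T(A)=-\frac1\pi\operatorname{Im}\ln\mathcal E(A^\omega e^{-i\pi\omega}).$$

This is a convergent series in $A^\omega$ with first term $c_0A^\omega$, which proves (5).

### 3.6 Lower bound on the tail

It remains to prove (17). Let $\pi/2\le\theta<\pi$, and let $|g|$ be small, so that $|f|\le2$ by (27). Define $R$ by $2|g|R^{2m-2}=K$, where $K$ is a large constant depending only on $m$.

The half-line $z=R+te^{-i\sigma}$, $t\ge0$, lies in $\Sigma$, and on it $V-f=2gz^{2m}[1+O(1/K)]$. Hence

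$$\arg\big(e^{-i\sigma}\sqrt{V-f}\big)=m(\sigma-\alpha)+O(1/K)\in(-\pi/2,\pi/2),$$

so $\operatorname{Re}\int\sqrt{V-f}\,dz$ increases along it. Olver's error bound for the Liouville–Green approximation [19, Chapter 6, Theorem 11.1] therefore applies. The error-control integral is $O(\int|z|^{-3}|dz|)=O(R^{-2})$, and we get

$$y(R)=\sqrt{V(R)-f}\,\big[1+O(R^{-2})\big].$$

In particular, $|y(R)|\le CR$ and $\operatorname{Im}y(R)\ge1$, uniformly in $\theta$.

On $[0,R]$ we have $|V-f|\le CR^2$, so Gronwall's inequality gives $|\psi|\le e^{CR^2}|\psi(R)|$ there. Using $J$ on the real axis,

$$|\psi(R)|^2\le J(R)\le\operatorname{Im}f\int_0^R|\psi|^2dr .$$

Thus $\varepsilon\ge\frac12\operatorname{Im}f\ge e^{-CR^2}$, where $R^2$ is proportional to $|g|^{-1/(m-1)}$. Letting $\theta\to\pi$ proves (17) and completes the proof of Theorem 4. ∎

## 4. Convergence for anharmonic models

Write $E_k^*=f_k^*/2$ and $\tilde E_k=\tilde f_k/2$.

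**Theorem 5.** *For the ground state of (3), with any $m\ge2$ and $k\ge1$, these approximants exist and have positive parameters. With $P_{[k/k]}$ the Padé approximant of $E$,*

$$P_{[k/k]}(g)<E_k^*(g)<\tilde E_k(g)<E(g)\qquad(g>0).$$

*The sequence $E_k^*(g)$ increases, and the error $\lambda_k=1/(m+1)-\beta_k$ behaves as follows:*

$$\lambda_k\simeq\frac{3^{7/6}\,\Gamma(5/3)^2}{2\pi}\,\frac{e_1}{e_0}\;k^{-2/3}\qquad(m=2), \tag{28}$$

$$\lambda_k\asymp1/\ln k\qquad(m=3), \tag{29}$$

$$\lim\lambda_k>0\qquad(m\ge4). \tag{30}$$

*For $m=2$ and $m=3$, one has $E_k^*\to E$ locally uniformly in the cut plane. The amplitudes converge, with the error (11), and $\tilde E_k/E\to1$ uniformly on $[0,\infty)$, with maximal error of exact order $\lambda_k$. For $m\ge4$, one has $\lim E_k^*(g)<E(g)$ at every $g>0$.*

By Theorems 1, 2, and 4, only (28)–(30) need proof. Note that $0<T(A)<\beta$ for all $A>0$, by (5) and (17). So (16) bounds $\nu'$ away from zero on compact subsets of $(0,\infty)$. Together with (5) and (17), it gives

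$$\nu'(A)\ge c\,A^{\omega-1}\exp\big(-CA^{1/(m-1)}\big)\quad\text{for almost all }A>0. \tag{31}$$

### 4.1 Quartic oscillator

The Bender–Wu formula [20], proved by Harrell and Simon [21], states that

$$\operatorname{Im}E(-t+i0)\simeq\sqrt{2/(\pi t)}\;e^{-1/(3t)}\qquad(t\to0),$$

while $E(-t+i0)\to1/2$. Hence $\ln T(A)\simeq-A/3$. In view of (16), Theorem 3 applies with $b=1/3$ and $\omega=2/3$, which gives (28).

With the known values $e_0\approx0.66799$ and $e_1\approx0.14367$ [22], the constant in (28) is about $0.1005$. Relations (11) and (14) also give

$$\frac{B_k}B-1\simeq\lambda_k\ln k,\qquad E(g)-E_k^*(g)\le\exp\big\{-(4+o(1))\sqrt{k/(3g)}\big\}. \tag{32}$$

### 4.2 Sextic oscillator

Let $\hat\nu$ be the even measure on the real line whose image under $A=t^2$ is $\nu$. Its density is $|t|\nu'(t^2)$. By symmetry, $\lambda_k$ is the minimum of $\int Q^2d\hat\nu$ over polynomials of degree at most $2k$ with $Q(0)=1$.

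For $m=3$, the measure $\hat\nu$ is absolutely continuous with bounded density near zero. Its density is at least $ce^{-C|t|}$ by (31). The bound $s_j\le C^j(2j)!$ gives $\int e^{c|t|}d\hat\nu<\infty$ for some $c>0$.

We compare $\hat\nu$ with the weight $1/[2\cosh(\pi t/2)]$. Its orthonormal polynomials, of Meixner–Pollaczek type, are given by

$$\sum_np_n(t)\zeta^n=(1+\zeta^2)^{-1/2}e^{t\arctan\zeta},\qquad tp_n=(n+1)p_{n+1}+np_{n-1}.$$

Thus $p_{2j}(0)^2\simeq1/(\pi j)$. Cauchy's formula, with the contour wrapped around the cuts $\pm i[1,\infty)$, gives $|p_n(t)|\le Cn^{-1/2}e^{\pi|t|/2}$. The Christoffel–Darboux kernel

$$\mathcal K_k(t)=\sum_{n\le2k}p_n(0)p_n(t)=(2k+1)\,p_{2k}(0)\,\frac{p_{2k+1}(t)}t$$

therefore satisfies $\mathcal K_k(0)\asymp\ln k$ and $|\mathcal K_k(t)|\le Ce^{\pi|t|/2}/|t|$.

For the comparison weight, the minimum equals $1/\mathcal K_k(0)$. After rescaling $t$, the lower bound on the density gives $\lambda_k\ge c/\ln k$. For the upper bound, take $Q(t)=\mathcal K_k(\rho t)/\mathcal K_k(0)$ with a small fixed $\rho$. A fixed neighbourhood of zero contributes $O(1/\ln k)$ to $\int Q^2d\hat\nu$, and the rest of the line contributes $O(1/\ln^2k)$. This proves (29).

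### 4.3 Octic and higher oscillators

For $m\ge4$ we have $2/(m-1)<1$, so (31) implies

$$\int_{-\infty}^{\infty}\frac{\ln\hat\nu'(t)}{1+t^2}\,dt>-\infty .$$

By Krein's criterion, the Hamburger moment problem for $\hat\nu$ is indeterminate, and then the squares of its orthonormal polynomials at zero have a finite sum [12]. The reciprocal of this sum is $\lim\lambda_k$. This proves (30) and completes the proof of Theorem 5. ∎

### 4.4 Partition function in zero dimensions

The same estimates cover the other anharmonic example of [1],

$$Z(g)=\frac1{\sqrt\pi}\int_{-\infty}^\infty e^{-\varphi^2-g\varphi^4}d\varphi=\sqrt{\frac{2\zeta}\pi}\,e^\zeta K_{1/4}(\zeta),\qquad\zeta=\frac1{8g}.$$

Here the representation (4) for $f=1/Z$ is known, since the square of a gamma variable is a generalized gamma convolution [7]. We need the measure explicitly.

The function $K_{1/4}$ has no zeros for $|\arg\zeta|\le\pi$, and its continuation formula [23] gives

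$$\pi T(A)=\arg\big(\pi I_{1/4}+e^{i\pi/4}K_{1/4}\big),$$

with the Bessel functions taken at $A/8$. Differentiating and using their Wronskian, we find

$$\nu'(A)=\frac{1}{\sqrt2\,A\,\big|\pi I_{1/4}+e^{i\pi/4}K_{1/4}\big|^2}.$$

Thus $f$ is admissible, with $\beta=1/4$, $\omega=1/2$, and $c_0=\sqrt2/\Gamma(1/4)^2$. Theorem 3 applies with $b=1/4$. The approximants $Z_k^*=1/f_k^*$ decrease to $Z$, and their exponents are $-1/4+\lambda_k$, where

$$\lambda_k\simeq\frac{\pi}{\sqrt2\,\Gamma(1/4)^2}\;k^{-1/2}. \tag{33}$$

The relative error of the amplitude is asymptotic to $-\lambda_k\ln k$. The maximal relative error of the crossover approximants has exact order $k^{-1/2}$.

## 5. General discussion and open questions

For the two anharmonic models of [1], the regularities seen there in low orders hold in all orders. The parameters are real and of fixed sign, the approximants improve monotonically, and they are more accurate than the diagonal Padé approximants built from the same coefficients. The exponents and amplitudes converge to the exact values without any strong-coupling input.

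The results also show the limits of the method. The amplitude converges more slowly than the exponent by a logarithmic factor. This is consistent with the table in [3], where the amplitude error for the quartic oscillator is still about 10% at $k=8$. Convergence of the exponent is only logarithmic for the sextic oscillator. From the octic oscillator on, the approximants converge monotonically to a wrong function, so numerical convergence alone does not certify a result.

The proof of Theorem 4 has a further consequence. By (25), $\operatorname{Im}E'(g)<0$ in the upper half-plane, so $E'$ is also a Stieltjes function.

We have treated only the ground state in one dimension and only approximants built from an even number of coefficients. The argument of Section 3 starts from a nodeless eigenfunction, so it does not decide whether excited levels have the representation (4). We have also not determined the asymptotic constant in (29).
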